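\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title{Frugal Approval Voting without Coarse Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shah, Zhou and Peres found the unique payment mechanism that makes a crowd worker select all the options she finds plausible and pays the least to a freeloader. Their theorem assumes coarse beliefs: every option has probability either zero or more than a threshold $\rho$. We remove this assumption. For every threshold, every tolerance $\tau\in[0,\rho]$ on the probabilities of implausible options, and any numbers of options, questions and gold standard questions, we give an explicit optimal mechanism and determine when it is unique. The case $\tau=0$ contains their theorem. The case $\tau=\rho$ answers the question they left open, and there the mechanism pays the least on every possible outcome. We show that this last property fails under coarse beliefs. We also find the optimal payment to a freeloader when beliefs may be correlated across questions.
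\end{abstract}

\section{Introduction}

Crowd workers who label data often know part of an answer: they can discard some options but cannot choose among the rest. An approval-voting interface collects this knowledge by letting a worker select a set of options. The requester then needs a payment rule that rewards honest selections and gives little to a freeloader who selects everything.

Shah, Zhou and Peres~\cite{SZP} solved this problem for workers with \emph{coarse beliefs}, who give each of the $B$ options a probability that is zero or larger than a known $\rho<1/B$. Their mechanism multiplies the bonus by $1-\rho$ for each additional option selected, and cancels it if a correct option is missed. Their main result (Theorems 4.1 and 4.2 of~\cite{SZP}) is that this mechanism is incentive compatible and is the only one that minimizes the payment to a freeloader.

The assumption matters. Take four options, $\rho=0.2$, and the belief $(0.52,0.16,0.16,0.16)$. Only the first option exceeds the threshold. Yet selecting it alone earns $0.52$, while adding a second option earns $0.68\times0.8=0.544$. Section 8 of~\cite{SZP} considers such beliefs and gives incentive-compatible rules for them. It leaves open which rule is best or unique when there are several gold standard questions, and conjectures that a multiplicative rule has good properties.

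We treat both settings, and all those between them, by allowing implausible options any probability below a tolerance $\tau\le\rho$ (Section~\ref{sec:setup}). Our main result is an explicit mechanism that is incentive compatible and frugal for all parameter values (Section~\ref{sec:mech}). It is the only such mechanism, except in one degenerate range where uniqueness is false. For $\rho<1/B$ there is a sharp transition at $\tau=\rho/(1+(B-2)\rho)$. Up to this value the mechanism of~\cite{SZP} remains optimal. Beyond it, every incentive-compatible mechanism must pay a bonus for some wrong answers.

We next ask whether the mechanism is cheapest on every outcome, and not only for freeloaders (Section~\ref{sec:pointwise}). This is true when $\tau=\rho$. It is false under coarse beliefs, even if one compares only the expected payments of honest workers.

Finally, we drop the other assumption of~\cite{SZP}, that beliefs are independent across questions (Section~\ref{sec:corr}). The least possible payment to a freeloader then rises from $\gamma^G$ to $\gamma$, where $G$ is the number of gold standard questions and $\gamma$ is the optimum for one question. Section~\ref{sec:disc} lists what remains open.

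\subsection*{Related literature}
The closest work is~\cite{SZP}, whose model we use; theorem numbers refer to its arXiv version. For $\tau=\rho$, that paper already has a family of product rules (Corollary 8.2) and a characterization for $G=1$ (Theorem 8.3). We borrow two of its techniques: testing a mechanism on beliefs near the threshold, and padding a list of answers in order to handle questions outside the gold standard. The journal version~\cite{SZ20} gives two strictly proper rules with optimality and uniqueness properties, and as we recall it includes a product rule for $\tau=\rho$. We have not been able to consult its full text. We therefore claim no priority for that rule, and our statements at this endpoint may overlap with it. We know of no earlier treatment of $0<\tau<\rho$, of the counterexample in Section~\ref{sec:pointwise}, or of frugality under correlated beliefs.

Multiplicative payments and the no-free-lunch axiom come from Shah and Zhou~\cite{SZ16}, where a worker either gives one answer or skips. Frongillo and Kash~\cite{FK} revisit that uniqueness theorem through convex analysis. General accounts of proper scoring rules and of multiple-choice elicitation are~\cite{GR,LS}. Hartline, Li, Shan and Wu~\cite{HLSW} optimize bounded scoring rules for a different objective, the incentive to exert effort. Conclusions with the additive flavor of Section~\ref{sec:corr} appear in other models: see~\cite{ACH} on paying for one randomly chosen task, and~\cite{PS} on eliciting beliefs about performance on several tasks.

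\section{Problem setup}\label{sec:setup}

There are $N$ questions, each with $B\ge2$ options of which one is correct. A uniformly random set of $G$ questions, $1\le G\le N$, forms the gold standard. The worker has a probability distribution, her belief, on the options of each question. Except in Section~\ref{sec:corr}, the questions are independent under her beliefs. We write $[k]=\{1,\dots,k\}$.

Fix $0\le\tau\le\rho<1$ with $\rho>0$. An option is \emph{high} if its probability exceeds $\rho$, and \emph{low} if its probability is zero or less than $\tau$. A belief is \emph{admissible} if every option is high or low. The \emph{honest} response is the set of high options. Coarse beliefs are the case $\tau=0$, $\rho<1/B$. The case $\tau=\rho$ excludes only exact ties with the threshold, as in Section 8 of~\cite{SZP}.

Put
\[
m=\max\{k\le B: k\rho<1\},\qquad m'=\min\{m,B-1\}.
\]
An honest response has at most $m$ options, and it can be empty only if $B\tau>1$. The interface permits responses of sizes $1,\dots,m$, and of size $0$ when $B\tau>1$.\footnote{One may permit other responses and give them the factor $0$ in Mechanism~\ref{mech}. This preserves incentive compatibility. Our lower bounds use only the responses permitted here.}

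\medskip\noindent\textbf{Payment function.}
A response of size $k$ is evaluated as $k$ if it contains the correct option, and as $-k$ otherwise. The set $\X$ of evaluations consists of $1,\dots,m$ and $-1,\dots,-m'$, together with $0$ when $B\tau>1$. After shifting and scaling the budget, a mechanism is a function $f:\X^G\to[0,1]$ with $f(1,\dots,1)=1$. We do not assume that $f$ is symmetric.

\medskip\noindent\textbf{Expected payment.}
A belief and a response to question $i$ determine the law $\mu_i$ of its evaluation. We extend functions on $\X$ linearly, and functions on $\X^G$ multilinearly, to signed measures, identifying $x$ with the point mass $\delta_x$. The expected payment is
\[
\binom NG^{-1}\sum_J f(\mu_J),
\]
where $J$ runs over the $G$-subsets of $[N]$ and $\mu_J$ lists $(\mu_j)_{j\in J}$ in increasing order of $j$.

A law is \emph{honest} if it arises from the honest response to an admissible belief. Each $\delta_k$ with $k\in\X$, $k\ge0$, is honest. If $\tau>0$, then so is $(1-t)\delta_k+t\delta_{-k}$ for $k\in[m']$ and small $t>0$. Hence the honest laws span all signed measures on $\X$ when $\tau>0$.

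\medskip\noindent\textbf{Goal.}
We seek mechanisms with the following two properties.
\begin{definition}[Incentive compatibility]
A mechanism is incentive compatible if, for all admissible beliefs, responding honestly to every question is the unique maximizer of the expected payment.
\end{definition}

A freeloader gives the response of a worker who knows nothing. Let $\omega$ be the law of its evaluation. If $\rho<1/B$, she selects every option and $\omega=\delta_B$. If $\tau>1/B$, she selects none and $\omega=\delta_0$. In the remaining range $\tau\le1/B\le\rho$, the uniform belief is not admissible. There we fix any honest law $\omega=(1-t)\delta_m+t\delta_{-m}$, with $t>0$ if $\tau>0$; the results hold for every such choice.

\begin{definition}[Frugality]
An incentive-compatible mechanism is frugal if it minimizes $f(\omega,\dots,\omega)$ among all incentive-compatible mechanisms.
\end{definition}
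For coarse beliefs, both definitions agree with those of~\cite{SZP}.

\section{Incentive mechanism}\label{sec:mech}

An honest response of size $k\ge1$ has total probability at least
\[
s_k=\max\{k\rho,\ 1-(B-k)\tau\}.
\]
The mechanism is built from affine functions $L_k(s)$, which give the unnormalized expected score of a response of size $k$ and total probability $s$. We write $A_k=L_k(1)$, and $D_k$ for the slope of $L_k$.

\begin{mechanism}\label{mech}
Set $L_m(s)=s$. For $k=m-1,\dots,1$, set
\begin{gather*}
M_k=\max_{k<j\le m}L_j\big(s_k+(j-k)\tau\big),\qquad
D_k=\min\Big\{\frac{A_{k+1}}{1-\rho},\ \frac{A_{k+1}-M_k}{1-\rho-s_k}\Big\},\\
L_k(s)=A_{k+1}+D_k\,(s-1+\rho),
\end{gather*}
omitting the second entry of the minimum when $s_k\ge1-\rho$. Define $u:\X\to\mathbb R$ by
\[
u(k)=L_k(1)/A_1,\qquad u(-k)=L_k(0)/A_1\quad(k\ge1),\qquad u(0)=m\tau/A_1.
\]
\begin{itemize}
\item \textbf{Input:} the evaluations $x_1,\dots,x_G$ on the gold standard.
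\item \textbf{Output:} the payment $f^*(x_1,\dots,x_G)=\prod_{j=1}^G u(x_j)$.
\end{itemize}
\end{mechanism}

In words, $L_k$ passes through the point at which a worker is indifferent to dropping an option of probability $\rho$ from a sure set of size $k+1$. It is the steepest such line that keeps payments nonnegative and never rewards adding low options.

Our main results are the next two theorems. They hold for all $N$, $G$, $B$, $\tau$ and $\rho$.

\begin{theorem}\label{thm:main}
Mechanism~\ref{mech} is incentive compatible and frugal. More generally, every incentive-compatible $f$ satisfies
\begin{equation}\label{eq:main}
f(\mu,\dots,\mu)\ \ge\ u(\mu)^G=f^*(\mu,\dots,\mu)
\end{equation}
for every mixture $\mu$ of honest laws. If $N=G$, then also $f(\mu_1,\dots,\mu_G)\ge f^*(\mu_1,\dots,\mu_G)$ for all honest laws $\mu_1,\dots,\mu_G$.
\end{theorem}

Inequality~\eqref{eq:main} says that Mechanism~\ref{mech} is the cheapest for any honest worker whose beliefs are drawn independently from one distribution, whatever that distribution is.

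\begin{theorem}\label{thm:unique}
Unless $\tau=0$ and $\rho\ge1/B$, Mechanism~\ref{mech} is the only incentive-compatible frugal mechanism.
\end{theorem}

The exception is necessary. If $\tau=0$ and $\rho\ge1/B$, an honest worker is never wrong, and a dishonest response of size $m$ still loses when $u(-m)$ is raised to any value in $(0,u(m))$. The resulting product is again incentive compatible and frugal.

In the range of $\rho$ used for coarse beliefs, the recursion has a closed form.

\begin{proposition}\label{prop:closed}
Let $\rho<1/B$. Put $d_1=1$ and
\[
d_{k+1}=d_k\max\Big\{1-\rho,\ 1-\frac{\rho-\tau}{(B-k-1)\tau}\Big\}\qquad(1\le k<B),
\]
omitting the second entry when its denominator is zero. Put $a_k=d_B+\rho\sum_{j=k}^{B-1}d_j$. Then $u(k)=a_k/a_1$ and $u(-k)=(a_k-d_k)/a_1$. Moreover:
\begin{itemize}
\item[(A)] If $\tau\le\rho/(1+(B-2)\rho)$, then $u(k)=(1-\rho)^{k-1}$ and $u(-k)=0$, so $f^*$ is the mechanism of~\cite{SZP}.
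\item[(B)] Otherwise every incentive-compatible $f$ has $f(-1,B,\dots,B)>0$. In particular, none satisfies the no-free-lunch axiom, which requires this payment to be zero.
\end{itemize}
\end{proposition}

For example, $B=4$, $\rho=1/5$ and $\tau=1/6$ give
\[
\big(u(1),\dots,u(4)\big)=\big(1,\tfrac9{11},\tfrac{36}{55},\tfrac{144}{275}\big),\qquad u(-1)=\tfrac1{11},\qquad u(-2)=u(-3)=0.
\]
The worker described in the introduction now selects only her first option.

We prove Theorem~\ref{thm:main} here. All other proofs are in the appendix.

\subsection*{Proof of Theorem~\ref{thm:main}}
A \emph{score} is a function $\varphi:\X\to\mathbb R$. It is \emph{proper} if, for each admissible belief on one question, the honest response maximizes its expectation. It is \emph{strictly proper} if that maximizer is always unique. The following lemma solves the problem for one question.

\begin{lemma}\label{lem:one}
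\begin{itemize}
\item[(a)] The score $u$ is strictly proper, takes values in $[0,1]$, and has $u(\mu)>0$ for every honest law $\mu$.
\item[(b)] Every proper score $\varphi\ge0$ satisfies $\varphi(x)\ge\varphi(1)u(x)$ for all $x\in\X$.
\item[(c)] Exclude the case $\tau=0$, $\rho\ge1/B$. If a proper score $\varphi\ge0$ has $\varphi(\omega)=\varphi(1)u(\omega)$, then $\varphi=\varphi(1)u$.
\end{itemize}
\end{lemma}

\noindent\textbf{Incentive compatibility.}
The expected payment under $f^*$ is the average over $J$ of $\prod_{j\in J}u(\mu_j)$. By part (a), each factor is nonnegative and is uniquely maximized, at a positive value, by the honest response. A deviation therefore raises no term, and it strictly lowers every term that contains a deviating question.

\medskip\noindent\textbf{Frugality.}
Let $f$ be incentive compatible. For $i\in[N]$ and laws $\mu_{-i}$ on the other questions, define the \emph{slice}
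\[
\varphi_i(x\mid\mu_{-i})=\sum_{J\ni i}f(\mu_J)\Big|_{\mu_i=\delta_x}.
\]
Terms with $i\notin J$ do not depend on the response to question $i$. So the slice is a nonnegative, strictly proper score whenever the other laws are honest. By averaging, it is proper whenever they are mixtures of honest laws. In that case part (b) gives, for every law $\mu$,
\begin{equation}\label{eq:slice}
\varphi_i(\mu\mid\mu_{-i})-u(\mu)\,\varphi_i(1\mid\mu_{-i})\ge0.
\end{equation}
If $N=G$, each slice has one term. Applying~\eqref{eq:slice} to one coordinate after another then proves the last assertion of the theorem.

If $N>G$, the slices control only averages of $f$, so we move all the coordinates together. Let $\mu$ be a mixture of honest laws and let $\gamma=u(\mu)>0$. For $t\in[0,1]$ put
\[
\nu_t=t\mu+(1-t)\gamma\,\delta_1,\qquad P(t)=f(\nu_t,\dots,\nu_t).
\]
Then $P(0)=\gamma^G$ and $P(1)=f(\mu,\dots,\mu)$. The measure $\nu_t$ has mass $c_t=t+(1-t)\gamma>0$, and $\bar\nu_t=\nu_t/c_t$ is a mixture of honest laws. By multilinearity,
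\begin{align}
P'(t)&=c_t^{G-1}\sum_{j=1}^G f(\bar\nu_t,\dots,\underbrace{\mu-\gamma\delta_1}_{\text{position }j},\dots,\bar\nu_t)\notag\\
&=c_t^{G-1}\binom NG^{-1}\sum_{i=1}^N\Big[\varphi_i(\mu\mid\bar\nu_t,\dots,\bar\nu_t)-\gamma\,\varphi_i(1\mid\bar\nu_t,\dots,\bar\nu_t)\Big].\label{eq:deriv}
\end{align}
The second equality holds because a pair $(J,i)$ with $i\in J$ contributes the term of the first sum whose index $j$ is the rank of $i$ in $J$. Each bracket is nonnegative by~\eqref{eq:slice}. Hence $P(1)\ge P(0)$, which is~\eqref{eq:main}. Taking $\mu=\omega$ gives frugality.\qed

\section{Optimality on every outcome}\label{sec:pointwise}

The strongest optimality one could ask for is that $f\ge f^*$ on all of $\X^G$ for every incentive-compatible $f$. This holds when no coarseness is assumed.

\begin{theorem}\label{thm:pointwise}
Let $\tau=\rho$. Then
\[
u(x)=\frac{\ind{x\ge1}+\rho\,(m'-|x|)}{1+\rho\,(m'-1)}.
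\]
Every incentive-compatible $f$ has the form $f(x)=\Phi(u(x_1),\dots,u(x_G))$, where $\Phi$ is affine in each variable. It satisfies $f(x)\ge f^*(x)$ for all $x\in\X^G$.
\end{theorem}

Together with Theorem~\ref{thm:unique}, this answers the question in Section 8 of~\cite{SZP} for all $N$ and $G$. For instance, if $\tau=\rho<1/B$, the least possible payment to a freeloader is exactly
\[
\Big(\frac{1-\rho}{1+(B-2)\rho}\Big)^G,
\]
compared with $(1-\rho)^{(B-1)G}$ under coarse beliefs.

Coarse beliefs impose fewer constraints, and there the property fails.

\begin{proposition}\label{prop:counter}
Let $\tau=0$, $\rho=1/4$, $B=3$, $G=65$ and $N=66$. There are an incentive-compatible mechanism $f$ and an honest worker whose expected payment is strictly smaller under $f$ than under $f^*$.
\end{proposition}

Thus Theorem~\ref{thm:main} cannot be extended to arbitrary lists of honest laws when $N>G$.

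\section{Correlated beliefs}\label{sec:corr}

A worker who confuses two species on one image is likely to confuse them on the next. We now allow her any joint distribution on the $N$ correct options whose marginals are admissible. Call a mechanism \emph{robust} if, for every such distribution, honesty with respect to the marginals is the unique best response. Let
\[
f^+(x)=\frac1G\sum_{j=1}^G u(x_j).
\]

\begin{theorem}\label{thm:corr}
\begin{itemize}
\item[(A)] The mechanism $f^+$ is robust, and every robust $f$ satisfies $f(x,\dots,x)\ge u(x)=f^+(x,\dots,x)$ for all $x\in\X$.
\item[(B)] If $\tau=\rho$, every robust $f$ is an affine function of $u(x_1),\dots,u(x_G)$. Every symmetric robust $f$ then satisfies $f\ge f^+$ on all of $\X^G$.
\end{itemize}
\end{theorem}

When $\rho<1/B$ or $\tau>1/B$, part (A) says that the least payment of a robust mechanism to a freeloader is exactly $u(\omega)$, for every $G$. With independent beliefs it is $u(\omega)^G$. The exponential saving from multiplication is therefore due entirely to independence.

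\section{Discussion and open problems}\label{sec:disc}

The frugal mechanism can be found without the coarse belief assumption, and it is always a product of one-question scores. The rule that one mistake cancels the bonus does depend on the assumption, as Proposition~\ref{prop:closed} shows. We end with two questions that our results do not settle.

\medskip\noindent\textbf{Limited dependence.}
We have treated independent beliefs and arbitrary joint beliefs. It would be useful to know the optimum when the questions fall into unknown independent groups of bounded size.

\medskip\noindent\textbf{Richer payment functions.}
As in~\cite{SZP}, our payments depend only on the gold standard evaluations. A requester also sees how many options were selected on the other questions. Our lower bounds do not cover mechanisms that use this information.

\appendix
\section{Proofs}

For a score $\varphi$ and $k\in[m]$, write $\ell_k(s)=s\varphi(k)+(1-s)\varphi(-k)$, with the convention $\varphi(-B)=0$. This is the expected score of a response of size $k$ and total probability $s$. For $\varphi=u$ it equals $L_k(s)/A_1$.

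\subsection{Proof of Lemma~\ref{lem:one}: One question}

\textbf{Properties of the lines.}
The definition of $s_k$ gives $s_k+\tau\le s_{k+1}\le\min\{1,s_k+\rho\}$ for $k<m$. We claim that for $k<m$:
\begin{itemize}
\item[(P1)] $D_k\ge D_{k+1}\ge D_m=1$;
\item[(P2)] $L_k(0)\ge0$, that is, $A_k\ge D_k$ (this also holds for $k=m$);
\item[(P3)] $L_k(s_k)\ge M_k$; and if $L_k(0)>0$, then $L_k(s_k)=M_k$ and $s_k<1-\rho$.
\end{itemize}
We use downward induction on $k$. The lines with larger index are increasing, so $s_k+\tau\le s_{k+1}$ and (P3) for $k+1$ give
\begin{equation}\label{eq:M}
M_k\le L_{k+1}(s_{k+1}).
\end{equation}
Hence $A_{k+1}-M_k\ge D_{k+1}(1-s_{k+1})\ge\max\{0,\,D_{k+1}(1-\rho-s_k)\}$. Also $A_{k+1}\ge D_{k+1}$. So both entries of the minimum defining $D_k$ are at least $D_{k+1}$, which is (P1).

The bound $D_k\le A_{k+1}/(1-\rho)$ is (P2). If $s_k<1-\rho$, the bound by the second entry says $L_k(s_k)\ge M_k$. Otherwise $L_k(s_k)\ge A_{k+1}\ge M_k$. If $L_k(0)>0$, the minimum is not attained by the first entry, so the second is present and attains it. This proves (P3).

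Since $L_k(1-\rho)=L_{k+1}(1)$, properties (P1) and (P3) give
\begin{align}
L_k(s-\rho)&\le L_{k+1}(s)&&(s\le1),\label{eq:down}\\
L_j(s+(j-k)\tau)&\le L_k(s)&&(j>k,\ s\ge s_k).\label{eq:up}
\end{align}
If $B\tau>1$, then $s_k=k\rho$ for all $k$, and we claim that
\begin{equation}\label{eq:empty}
L_k(k\tau)\le m\tau\le L_1(\rho)\qquad(k\in[m]).
\end{equation}
For the right inequality, $L_1(\rho)\ge L_m(\rho+(m-1)\tau)\ge m\tau$ by~\eqref{eq:up}. The left inequality is an equality for $k=m$. For $k<m$ it suffices to find $j>k$ with $L_k(k\tau)\le L_j(j\tau)$. If $L_k(0)=0$, then $(k+1)\rho<1$ and (P2) give
\[
L_k(k\tau)=\frac{k\tau A_{k+1}}{1-\rho}\le(k+1)\tau A_{k+1}\le L_{k+1}((k+1)\tau).
\]
If $L_k(0)>0$, then (P3) gives $j>k$ with $L_k(s_k)=L_j(s_k+(j-k)\tau)$. Decrease both arguments by $s_k-k\tau\ge0$ and use $D_k\ge D_j$.

\medskip\noindent\textbf{Part (a).}
We have $A_k=A_{k+1}+\rho D_k>A_{k+1}$ and $A_m=1>m\tau$. With (P2), this shows $0\le u\le1$ and $u(\mu)>0$ for honest $\mu$.

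Suppose the honest response has size $k\ge1$ and probability $s$, so that $s\ge s_k$ and $s>k\rho$. Consider another response, of size $j$ and probability $s'$.
\begin{itemize}
\item If $j=k$, then $s'<s$, so $L_k(s')<L_k(s)$.
\item If $1\le j<k$, then $s'<s-(k-j)\rho$, so $L_j(s')<L_k(s)$ by~\eqref{eq:down}.
\item If $j>k$ and $\tau>0$, then $s'<s+(j-k)\tau$, so $L_j(s')<L_k(s)$ by~\eqref{eq:up}.
\item If $j>k$ and $\tau=0$, then $s=1$, so $L_j(s')\le A_j<A_k=L_k(s)$.
\item If $j=0$, then $m\tau\le L_1(\rho)<L_1(s-(k-1)\rho)\le L_k(s)$ by~\eqref{eq:empty} and~\eqref{eq:down}.
\end{itemize}
If the honest response is empty, a response of size $j\ge1$ has $s'<j\tau$, so $L_j(s')<m\tau$ by~\eqref{eq:empty}. Thus $u$ is strictly proper.

\medskip\noindent\textbf{Constraints on a proper score.}
Every proper score satisfies
\begin{align}
\ell_{k+1}(1)&\ge\ell_k(1-\rho)&&(1\le k<m),\label{eq:drop}\\
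\ell_k(s_k)&\ge\ell_j(s_k+(j-k)\tau)&&(1\le k<j\le m),\label{eq:add}\\
\varphi(0)&\ge\ell_m(m\tau)&&(\text{if }B\tau>1).\label{eq:zero}
\end{align}
For~\eqref{eq:drop}, give one option probability $\rho+\varepsilon$ and divide the rest equally among $k$ others. This is admissible for small $\varepsilon>0$, because $(k+1)\rho<1$. Compare honesty with dropping the first option, and let $\varepsilon\to0$.

For~\eqref{eq:add}, note that $0\le1-s_k-(j-k)\tau\le(B-j)\tau$. So there is a probability vector whose first $k$ entries equal $s_k/k$, whose next $j-k$ entries equal $\tau$, and whose other entries lie in $[0,\tau]$. Mix it with weight $\varepsilon$ of the uniform distribution on $[k]$. The result is admissible, with honest response $[k]$. Compare with the response $[j]$ and let $\varepsilon\to0$.

For~\eqref{eq:zero}, take a probability vector with entries in $[0,\tau]$ whose first $m$ entries equal $\tau$. It exists because $m\tau<1<B\tau$. Mix it with weight $\varepsilon$ of the uniform distribution on $[B]$. The honest response is then empty. Compare with $[m]$ and let $\varepsilon\to0$.

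\medskip\noindent\textbf{Part (b).}
Let $\varphi\ge0$ be proper. Define $c_k$ and $\Delta_k$ by
\[
\ell_k(s)=c_kL_k(s)+(1-s)\Delta_k.
\]
Then~\eqref{eq:drop} becomes
\begin{equation}\label{eq:c}
(c_{k+1}-c_k)A_{k+1}\ge\rho\,\Delta_k.
\end{equation}
We show by downward induction that $\Delta_k\ge0$. By~\eqref{eq:c}, this also gives $c_k\le c_{k+1}$.

If $L_k(0)=0$, which includes the case $k=m$, then $\Delta_k=\varphi(-k)\ge0$. Otherwise (P3) gives $j>k$ with $L_k(s_k)=L_j(s')$, where $s'=s_k+(j-k)\tau\le1$. By~\eqref{eq:add} and the induction hypothesis,
\[
c_kL_k(s_k)+(1-s_k)\Delta_k\ \ge\ \ell_j(s')\ \ge\ c_jL_j(s')\ \ge\ c_{k+1}L_k(s_k).
\]
Combining this with~\eqref{eq:c} gives
\[
\Delta_k\Big(1-s_k-\rho\,\frac{L_k(s_k)}{A_{k+1}}\Big)\ge0.
\]
Here $s_k<1-\rho$, so $L_k(s_k)\le A_{k+1}$ and the parenthesis is positive. Hence $\Delta_k\ge0$.

It follows that $\ell_k\ge c_1L_k$ on $[0,1]$ for every $k$. When $B\tau>1$, inequality~\eqref{eq:zero} gives $\varphi(0)\ge c_m\,m\tau+(1-m\tau)\Delta_m\ge c_1\,m\tau$. Since $\varphi(1)=c_1A_1$, this proves (b).

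\medskip\noindent\textbf{Part (c).}
In each of the three cases defining $\omega$, equality at $\omega$ forces $c_m=c_1$ and $\Delta_m=0$. For $\omega=\delta_B$, use the convention $\varphi(-B)=0$. For $\omega=\delta_0$, use the bound on $\varphi(0)$ just proved. In the third case, $\omega$ gives positive mass to both $m$ and $-m$. All the $c_k$ are therefore equal, and~\eqref{eq:c} forces $\Delta_k=0$ for every $k<m$. If $0\in\X$, then $\omega=\delta_0$ and equality at $0$ is the hypothesis. Thus $\varphi=\varphi(1)u$.\qed

\subsection{Proof of Theorem~\ref{thm:unique}: Uniqueness}

The next lemma isolates one term in a sum over gold standard sets.

\begin{lemma}\label{lem:iso}
Let $\mathcal A$ be a set whose elements have weights in $\{0,1,2\}$, with exactly one element $e$ of weight $0$. The weight of a word is the sum of the weights of its letters. Let $g:\mathcal A^G\to\mathbb R$ be not identically zero. Then there is a word $a$ with $g(a)\ne0$ such that:
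\begin{itemize}
\item[(i)] $g$ vanishes on all words lighter than $a$;
\item[(ii)] if $\tilde a=(a,e,\dots,e)\in\mathcal A^N$, and $r$ is the last position with $a_r\ne e$ (or $r=0$ if there is none), then $g(\tilde a_J)=g(a)$ when $J\supseteq[r]$, and $g(\tilde a_J)=0$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
Among words with $g\ne0$, choose $a$ of least weight, and subject to this with least $r$. If $J\supseteq[r]$, then $\tilde a_J=a$. If $J$ omits a letter other than $e$, then $\tilde a_J$ is lighter than $a$. In the remaining case $\tilde a_J$ has the same weight as $a$, and its last letter other than $e$ occurs before position $r$.
\end{proof}

Let $f$ be incentive compatible and frugal. Put $g=f-f^*$ and $\gamma=u(\omega)$. With $\mu=\omega$ in the proof of Theorem~\ref{thm:main}, we have $P(1)=P(0)$, so every bracket in~\eqref{eq:deriv} vanishes. At $t=1/2$, the $i$th bracket is a combination, with positive coefficients, of the nonnegative quantities~\eqref{eq:slice} for $\mu_{-i}\in\{\delta_1,\omega\}^{N-1}$. Therefore
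\begin{equation}\label{eq:tight}
\varphi_i(\omega\mid\mu_{-i})=\gamma\,\varphi_i(1\mid\mu_{-i})\qquad\text{for all $i$ and all }\mu_{-i}\in\{\delta_1,\omega\}^{N-1}.
\end{equation}

\noindent\textbf{Honest laws.}
Let $\mathcal A$ be the set of honest laws. Give $\delta_1$ weight $0$, give $\omega$ weight $1$, and give all others weight $2$. Suppose that $g$ does not vanish on $\mathcal A^G$, and take $a$ from Lemma~\ref{lem:iso}. Choose a position $i$ holding a heaviest letter of $a$. Since $g(1,\dots,1)=0$, we have $a_i\ne\delta_1$.

Let $\varphi$ and $\varphi^*$ be the slices of $f$ and $f^*$ at $i$, given $\tilde a_{-i}$. The product form of $f^*$ gives $\varphi^*=\varphi^*(1)u$. By (ii), $\varphi(a_i)-\varphi^*(a_i)$ is a positive multiple of $g(a)$, so $\varphi\ne\varphi^*$.

Replacing $a_i$ by a lighter letter makes every subword of $\tilde a$ lighter than $a$. So (i) gives $\varphi(1)=\varphi^*(1)$. If $a_i$ has weight $2$, it also gives $\varphi(\omega)=\varphi^*(\omega)=\gamma\varphi(1)$. If $a_i=\omega$, then all letters of $\tilde a$ lie in $\{\delta_1,\omega\}$, and $\varphi(\omega)=\gamma\varphi(1)$ by~\eqref{eq:tight}. In both cases Lemma~\ref{lem:one}(c) gives $\varphi=\varphi(1)u=\varphi^*$, a contradiction.

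Thus $g$ vanishes on $\mathcal A^G$. If $\tau>0$, the honest laws span, and $f=f^*$.

\medskip\noindent\textbf{Wrong answers when $\tau=0$.}
Here $\rho<1/B$, and the recursion gives $u(k)=(1-\rho)^{k-1}$ and $u(-k)=0$. We have shown that $g=0$ on words with positive entries. On all other words $g=f\ge0$.

Fix $x\in\X^G$ and pad it with $1$'s to length $N$. Where $x_i>0$, put $\mu_i=\mu_i'=\delta_{x_i}$. Where $x_i=-k$, put $\mu_i=\delta_{k+1}$ and $\mu_i'=(1-\rho)\delta_k+\rho\delta_{-k}$. Use the belief from the proof of~\eqref{eq:drop} on each question of the second kind, and let the worker drop the marginal option on all of them at once. In the limit, incentive compatibility gives
\[
\sum_Jf(\mu'_J)\le\sum_Jf(\mu_J).
\]
For $f^*$ the two sides are equal. So $\sum_Jg(\mu'_J)\le\sum_Jg(\mu_J)=0$. Since $g\ge0$, and $g(x)$ has a positive coefficient in the term $J=[G]$, we get $g(x)=0$.\qed

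\subsection{Proof of Proposition~\ref{prop:closed}: Closed form}

Here $m=B$ and $s_k=1-(B-k)\tau$. So $s_k+\tau=s_{k+1}$, and~\eqref{eq:M} is an equality. With $n=B-k$, this gives $A_{k+1}-M_k=(n-1)\tau D_{k+1}$. The second entry in the definition of $D_k$ is therefore $q_kD_{k+1}$, where
\[
q_k=\frac{(n-1)\tau}{n\tau-\rho}=1+\frac{\rho-\tau}{n\tau-\rho}\quad\text{if }n\tau>\rho,\qquad q_k=\infty\quad\text{otherwise}.
\]
The sequence $q_k$ is nondecreasing in $k$. Go downward from $A_B=D_B=1$. As long as $q_k\ge1/(1-\rho)$, we have $A_{k+1}=D_{k+1}$, the first entry is the minimum, and $A_k=D_k$. Once $q_k<1/(1-\rho)$, the second entry is the minimum, because $A_{k+1}\ge D_{k+1}$. Hence
\[
D_{k+1}/D_k=\max\{1-\rho,\,1/q_k\}=d_{k+1}/d_k.
\]
The formula for $u$ follows from $A_k=A_{k+1}+\rho D_k$ and $A_B=D_B$.

We have $a_k-d_k=\sum_{j=k}^{B-1}\big(d_{j+1}-(1-\rho)d_j\big)$, a sum of nonnegative terms. All the terms vanish exactly when $\rho-\tau\ge(B-2)\rho\tau$. This proves (A), and shows that $u(-1)>0$ in case (B).

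In case (B), the slice at $i=1$ given $(\delta_B,\dots,\delta_B)$ is a positive multiple of $\varphi(x)=f(x,B,\dots,B)$. It is strictly proper, so $\varphi(1)>\varphi(B)\ge0$. Lemma~\ref{lem:one}(b) gives $\varphi(-1)\ge\varphi(1)u(-1)>0$.\qed

\subsection{Proof of Theorem~\ref{thm:pointwise}: Optimality on every outcome}

\textbf{One question.}
We first show that every proper score $\varphi$ lies in the span $W$ of $u$ and the constants. For $B\ge3$ and $\rho<1/2$ this is essentially Theorem 8.3(A) of~\cite{SZP}.

Let $1\le k<m$ and $s\in[s_k,1-\rho]$; this interval is nonempty. Take a probability vector with $k$ entries $s/k$, then one entry $\rho$, and all other entries in $[0,\rho]$. Mixing it with the uniform distribution on $[k]$ gives admissible beliefs with honest response $[k]$. Mixing it with the uniform distribution on $[k+1]$ gives admissible beliefs with honest response $[k+1]$. In the limit,
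\[
\ell_{k+1}(s+\rho)=\ell_k(s).
\]
If $k+1<B$, the interval has positive length, so $\ell_k$ determines $\ell_{k+1}$. If $k+1=B$, then $\ell_k$ determines $\varphi(B)$.

If $B\rho>1$, take the vector with first entry $\rho$ and all other entries equal. Mixing it with the uniform distribution on $[B]$, or with the point mass on option $1$, gives $\varphi(0)=\ell_1(\rho)$ in the same way.

So the proper scores lie in a linear space of dimension at most two. This space contains $u$ and the constants, and hence equals $W$.

The score $\ind{x\ge1}-\rho|x|$ is proper, since its expectation is the sum of $p_b-\rho$ over the selected options $b$. It is not constant, so $u$ is an affine function of it. Put $z=-m'$. Then $u(z)=0$: either $m<B$ and $L_m(0)=0$, or $m=B$ and $s_{B-1}=1-\rho$, so that $L_{B-1}(0)=0$ by (P3). Together with $u(1)=1$, this gives the stated formula.

\medskip\noindent\textbf{Several questions.}
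Let $f$ be incentive compatible, and define
\[
\tilde f(x)=\sum_{y\in\{1,z\}^G}f(y)\prod_{j:\,y_j=1}u(x_j)\prod_{j:\,y_j=z}\big(1-u(x_j)\big).
\]
The slices of $f$ given honest laws lie in $W$. Honest laws span, so all slices of $f$ lie in $W$. The same holds for $\tilde f$ by its form, and hence for $g=f-\tilde f$. Also $g=0$ on $\{1,z\}^G$.

Suppose $g\ne0$. Apply Lemma~\ref{lem:iso} to $\X$, with weight $0$ for the letter $1$, weight $1$ for $z$, and weight $2$ otherwise. The word $a$ has a letter $a_i$ of weight $2$. The slice of $g$ at $i$, given $\tilde a_{-i}$, vanishes at $1$ and $z$ by (i). It lies in $W$, so it vanishes identically. But by (ii) its value at $a_i$ is a positive multiple of $g(a)$, a contradiction.

Thus $f=\tilde f$, which has the required form. Every term of $\tilde f$ is nonnegative, and the term $y=(1,\dots,1)$ is $f^*(x)$.\qed

\subsection{Proof of Proposition~\ref{prop:counter}: A counterexample}

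Put $\lambda=3/4$ and $\kappa=4/3$. Define
\[
\psi_n=0\quad(0\le n\le62),\qquad\psi_{63}=1,\qquad\psi_{64}=-41,\qquad\psi_{65}=-41+42\cdot64\,\kappa^2=\tfrac{14213}3.
\]
For a word $x$, let $\psi(x)=\psi_n$, where $n$ is the number of entries of $x$ different from $1$. Set $f=(1+\varepsilon\psi)f^*$. For small $\varepsilon>0$ we have $1+\varepsilon\psi>0$, $0\le f\le1$ and $f(1,\dots,1)=1$.

Consider a worker whose honest responses have sizes $y\in[3]^N$, and put $w(J)=f^*(y_J)$. If $J$ omits question $o$, then $w(J)$ is proportional to $\kappa^{y_o-1}$. For $y=(3,\dots,3,1)$,
\[
\sum_Jw(J)\psi(y_J)=\lambda^{130}\big(\psi_{65}+65\kappa^2\psi_{64}\big)=-\lambda^{130}/9<0.
\]
So this worker earns less under $f$ than under $f^*$. It remains to check incentive compatibility.

Suppose a worker gives responses of sizes $y'_j$ and probabilities $\pi_j$, and put $\theta_j=\pi_j\lambda^{y'_j-y_j}$. Her expected payment is $1/N$ times
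\[
\sum_Jw(J)\,\big(1+\varepsilon\psi(y'_J)\big)\prod_{j\in J}\theta_j.
\]
An honest response has $\theta_j=1$. A response with $y'_j=y_j-1$ has $\theta_j<1$. Every other response has $\theta_j\le8/9$.

If some response is of this last kind, then at $\varepsilon=0$ the sum falls short of its honest value by at least $\lambda^{130}/9$. It therefore still falls short for small $\varepsilon$, uniformly in the beliefs. Otherwise $y'_j\in\{y_j,y_j-1\}$ for all $j$, and some $\theta_j<1$. It then suffices to prove
\begin{equation}\label{eq:psi}
\sum_Jw(J)\big(\psi(y_J)-\psi(y'_J)\big)\ge0.
\end{equation}

Let $n$ count the entries of $y$ different from $1$, and let $r$ count those that change from $2$ to $1$. If $r=0$, the sum is zero. For $r\ge1$, splitting by the omitted question shows that it is a positive multiple of
\[
E=(66-n)(\psi_n-\psi_{n-r})+K(\psi_{n-1}-\psi_{n-1-r})+r\kappa(\psi_{n-1}-\psi_{n-r}).
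\]
Here $(n-r)\kappa\le K\le(n-r)\kappa^2$, and terms with coefficient zero are absent. If $n\le63$, then $E\ge0$ because $\psi_0\le\dots\le\psi_{63}$. If $n=66$, then $E\ge0$ because $\psi_{65}$ is the largest value. The other cases are:
\[
\begin{array}{lll}
n=64,& r=1:& E\ge-84+63\kappa=0,\\[2pt]
n=64,& r\ge2:& E\ge-82+64\kappa>0,\\[2pt]
n=65,& r=1:& E=42\,(64\kappa^2-K)\ge0,\\[2pt]
n=65,& r=2:& E\ge\psi_{65}-1-41\cdot63\kappa^2-84\kappa=98/3,\\[2pt]
n=65,& r\ge3:& E\ge\psi_{65}-41\,(62\kappa^2+3\kappa)=491/9.
\end{array}
\]
This proves~\eqref{eq:psi}.\qed

\subsection{Proof of Theorem~\ref{thm:corr}: Correlated beliefs}

\textbf{Part (A).}
Under $f^+$ the expected payment is $\frac1N\sum_iu(\mu_i)$, whatever the joint belief. So $f^+$ is robust by Lemma~\ref{lem:one}(a).

Let $f$ be robust. Consider a worker who believes that all questions have the same correct option, distributed according to an admissible belief. If she gives the same response to every question, all her evaluations coincide. Hence $x\mapsto f(x,\dots,x)$ is a nonnegative proper score with value $1$ at $x=1$, and Lemma~\ref{lem:one}(b) applies.

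\medskip\noindent\textbf{Part (B).}
A robust $f$ is incentive compatible, so Theorem~\ref{thm:pointwise} provides $\Phi$. Put $H(v)=\sum_J\Phi(v_J)$ for $v\in\mathbb R^N$. Fix $i$ and write $H(v)=H_0(v_{-i})+v_iH_1(v_{-i})$. We show that $H_1$ is constant.

Choose a belief $q$ and two responses $S,S'$ for question $i$ as follows.
\begin{itemize}
\item If $m\ge2$, take $q=(1-\rho,\rho,0,\dots,0)$, $S=\{1\}$ and $S'=\{1,2\}$.
\item If $m=1$ and $B\rho>1$, let $q$ have first entry $\rho$ and all other entries equal, and take $S=\emptyset$ and $S'=\{1\}$.
\item Otherwise $B=2$ and $\rho=1/2$. Take $q$ uniform, $S=\{1\}$ and $S'=\{2\}$.
\end{itemize}
For each of $S$ and $S'$ there is a belief $q'$ such that $(1-\varepsilon)q+\varepsilon q'$ is admissible, with that honest response, for all small $\varepsilon>0$. Let $Z$ be the change in the score $u$ on question $i$ when $S$ is replaced by $S'$. It is a function of the correct option, and it is not constant on the support of $q$.

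On every other question, let the belief be $(1-t,t,0,\dots,0)$ with $0<t<\min\{\rho,1-\rho\}$. The honest response is $\{1\}$. Let $\pi$ be the product of these beliefs, and let $Y$ be the value of $H_1$ at the resulting random scores.

For any coupling $Q$ of $q$ and $\pi$, apply robustness to $(1-\varepsilon)Q+\varepsilon\,q'\otimes\pi$, for both choices of $q'$. Letting $\varepsilon\to0$ gives $\mathbb E_Q[ZY]=0$.

Suppose $Y$ is not constant. Choose outcomes $b,b'$ in the support of $q$ with $Z(b)\ne Z(b')$, and outcomes $o,o'$ in the support of $\pi$ with $Y(o)\ne Y(o')$. Starting from $q\otimes\pi$, add a small mass $\eta>0$ at $(b,o)$ and $(b',o')$, and remove it at $(b,o')$ and $(b',o)$. This gives another coupling, and it changes $\mathbb E[ZY]$ by $\eta\,(Z(b)-Z(b'))(Y(o)-Y(o'))\ne0$, a contradiction.

So $H_1$ is constant on $\{1,u(-1)\}^{N-1}$. It is affine in each variable and $u(-1)<1$, so it is constant everywhere. As $i$ was arbitrary, $H$ is affine.

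Let $\tilde\Phi$ be the affine function that agrees with $\Phi$ at the points of $\{0,1\}^G$ with at most one zero, and put $g=\Phi-\tilde\Phi$. The function $\sum_Jg(v_J)$ is affine and vanishes at the points of $\{0,1\}^N$ with at most one zero. It therefore vanishes identically. Lemma~\ref{lem:iso}(ii), with $\mathcal A=\{0,1\}$ and $e=1$, now shows that $g=0$ on $\{0,1\}^G$. Hence $\Phi=\tilde\Phi$ is affine.

If $f$ is also symmetric, then $f=c+(1-c)f^+$, where $c=f(-m',\dots,-m')\ge0$. Since $f^+\le1$, this gives $f\ge f^+$.\qed

\end{document}
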